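\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\diff}{\,\mathrm{d}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Quantum reference frames and type reduction\\ without crossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}

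\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of the type reduction theorem of Fewster, Janssen, Loveridge, Rejzner and Waldron [Commun.\ Math.\ Phys.\ \textbf{406}, 19 (2025)]. The theorem concerns a system with a faithful KMS state, combined with a compactly stabilised quantum reference frame for $\RR\times H$, where $H$ is compact. It states that the invariant joint observables form a semifinite von Neumann algebra, which is finite if the spectral multiplicity of the frame is integrable against the Boltzmann factor. We define the trace directly as a sum of diagonal matrix elements. The identity $\tau(x^*x)=\tau(xx^*)$ then follows, for every invariant operator $x$, from Parseval's identity and the KMS condition. No crossed products, imprimitivity theorem or Tomita--Takesaki theory are needed.

\medskip
\noindent\textbf{Keywords:} quantum reference frames, KMS states, traces, von Neumann type reduction
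\end{abstract}

\section{Introduction}

The local von Neumann algebras of a quantum field theory are typically of type $\mathrm{III}_1$~\cite{Fredenhagen}, and so carry no trace with which to define density matrices or entropies. Chandrasekaran, Longo, Penington and Witten~\cite{CLPW} found that this changes in the de Sitter static patch once the field is accompanied by a clock and only invariant observables are retained. The resulting algebra has a finite trace.

Fewster, Janssen, Loveridge, Rejzner and Waldron~\cite{FJLRW} interpreted the clock as a quantum reference frame (QRF) and proved a general theorem behind this phenomenon. Let the symmetry group be $\RR\times H$ with $H$ compact, and let the system have an invariant faithful normal KMS state at inverse temperature $\beta$. Their main result~\cite[Thm.~5.5]{FJLRW} says that, for any compactly stabilised QRF, the algebra of invariant joint observables is semifinite, and that it is finite if
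\begin{equation}\label{eq:condition}
    \int_\RR e^{-\beta\xi}\,m_{U_R}(\xi)\diff\xi<\infty .
\end{equation}
Here $m_{U_R}$ is the spectral multiplicity of the Hamiltonian of the frame.

The proof in~\cite{FJLRW} has several layers. The frame is dilated to a multiple of the regular representation by the theorems of Naimark and Mackey~\cite{Cattaneo}. The commutation theorem identifies the dilated invariants in terms of a crossed product, modular theory supplies a trace on that crossed product~\cite{Takesaki73,vanDaele}, and the trace is carried back through a tensor product, a compression and an average over $H$. Later work treats crossed products by more general groups, by showing that a dual weight has inner modular flow~\cite{AKL,KKS}. One can also start from the fact that an integrable weight has a semifinite centraliser~\cite{ConnesTakesaki,Haagerup}, and traces on time-averaged observables are constructed in this spirit in~\cite{ChenPenington}. These routes rest on the modular theory of weights. Finally, cyclicity can be checked from the KMS condition on suitably smeared generators of the crossed product, as in~\cite{Witten} and~\cite[Appx.~B]{HanHu}. One must then still identify the invariant algebra with the crossed product, and pass from the generators to all operators.

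Our proof is modelled instead on the usual proof that $\Tr x^*x=\Tr xx^*$ for operators on a Hilbert space: both sides are the sum of the squared moduli of the matrix elements of $x$. We take matrix elements with respect to the reference frame only, so that they are system observables. When $x$ is invariant, its matrix elements between vectors of bounded energy are automatically analytic in time, and the KMS condition exchanges rows with columns. There is therefore no need to find generators of the invariant algebra or to approximate its elements.

The ingredients have precedents. Summing over a fundamental domain to obtain a trace on invariant operators is the idea of Atiyah's $\Gamma$-trace~\cite{Atiyah}. Sums over Parseval frames and the half-temperature form of the KMS condition used below both appear in the work of Laca and Neshveyev on induced traces and weights~\cite{LN}. The trace itself is the familiar one of~\cite{Takesaki73,vanDaele,CLPW,FJLRW}, written differently. Our contribution is the direct argument, which we have not seen elsewhere.

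Section~\ref{sec:qrf} recalls the class of QRFs under consideration and expands the identity in a convenient family of frame vectors. The only fact needed about the frame observable, that it forces an absolutely continuous energy spectrum, is proved in Appendix~\ref{appx:spectrum}. Section~\ref{sec:type} contains the exchange lemma and the proof of the theorem (Theorem~\ref{thm:main}). Section~\ref{sec:dS} evaluates the trace in two examples.

To summarise, the theorem of~\cite{FJLRW} is obtained in full from Fourier analysis, the spectral theorem and the definition of a KMS state. As a by-product, the state need not be $H$-invariant and the action of $H$ on the system need not be continuous.

\section{Quantum reference frames}\label{sec:qrf}

Throughout, $G=\RR\times H$ with $H$ a compact Hausdorff group, $\mathrm{d}s$ is normalised Haar measure on $H$, and $\beta\in(0,\infty)$. Inner products are antilinear in the first entry, $|a|^2$ means $a^*a$, and $L^2$ spaces over subsets of $\RR$ refer to Lebesgue measure.

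\begin{definition}
A \emph{compactly stabilised QRF} for $G$ is a triple $(U_R,E,\HH_R)$, where $U_R$ is a strongly continuous unitary representation of $G$ on a separable Hilbert space $\HH_R$, and $E$ is a normalised positive operator valued measure (POVM) on the Borel sets of $G/H'$, for some compact subgroup $H'\subset G$, satisfying $U_R(g)E(X)U_R(g)^*=E(g.X)$.
\end{definition}

We fix such a frame and write $u_t=U_R(t,1_H)=e^{ith}$ and $v_s=U_R(0,s)$. These two families of unitaries commute with each other.

\begin{proposition}\label{prop:spectrum}
There is a Borel function $m_{U_R}:\RR\to\mathbb{N}_0\cup\{\infty\}$, unique almost everywhere, such that $h$ is unitarily equivalent to multiplication by $\xi$ on
\begin{equation}\label{eq:layers}
    \bigoplus_{r\geq 1}L^2\bigl(\{\xi\in\RR: m_{U_R}(\xi)\geq r\}\bigr).
\end{equation}
\end{proposition}

The short proof is in Appendix~\ref{appx:spectrum}. The space~\eqref{eq:layers} is the direct integral $\int_\RR^\oplus\KK(\xi)\diff\xi$ with $\dim\KK(\xi)=m_{U_R}(\xi)$, so $m_{U_R}$ is the \emph{spectral multiplicity function} of~\cite{FJLRW}.

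Cutting each set in~\eqref{eq:layers} at the integers and enumerating the pieces, we may assume that
\begin{equation}\label{eq:pieces}
    \HH_R=\bigoplus_n L^2(S_n),\qquad \sum_n\chi_{S_n}=m_{U_R},
\end{equation}
where each Borel set $S_n$ lies in an interval of length one and $h$ is multiplication by $\xi$. Let $p_n$ be the projection onto the $n$th summand, and let $\psi_n$ be the constant function $1$ in that summand. Then $u_{2\pi l}\psi_n$ is the function $e^{2\pi il\xi}$ on $S_n$. Parseval's identity for Fourier series, applied to functions vanishing outside $S_n$, gives
\begin{equation}\label{eq:parseval}
    \sum_{l\in\ZZ}|u_{2\pi l}\psi_n\rangle\langle u_{2\pi l}\psi_n|=p_n,\qquad \sum_n p_n=1,
\end{equation}
with strong convergence.

Let $\DD\subset\HH_R$ be the algebraic direct sum of the spaces $L^2(S_n)$. Since $h$ is bounded on each summand, the operators $u_z=e^{izh}$ are defined on $\DD$ for all $z\in\CC$, and $z\mapsto u_z\psi$ is entire for $\psi\in\DD$. We set
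\begin{equation}
    w=u_{i\beta/2}=e^{-\beta h/2}.
\end{equation}
This operator commutes with every $u_z$ and is bounded and invertible on each summand. Moreover,
\begin{equation}\label{eq:norm}
    \Vert w\psi_n\Vert^2=\int_{S_n}e^{-\beta\xi}\diff\xi<\infty .
\end{equation}

\section{(Semi-)finiteness of the invariant algebra}\label{sec:type}

Let $\MM_S\subset B(\HH_S)$ be a von Neumann algebra, and let $U_S$ be a unitary representation of $G$ on $\HH_S$, strongly continuous on the subgroup $\RR$, such that $\Ad U_S$ preserves $\MM_S$. Write $U_t=U_S(t,1_H)$ and $\alpha_t=\Ad U_t$.

\begin{definition}
A normal state $\omega$ on $\MM_S$ is a \emph{$\beta$-KMS state} if for all $a,b\in\MM_S$ there is a bounded continuous function $F_{a,b}$ on the strip $0\leq\operatorname{Im}z\leq\beta$, holomorphic in its interior, with
\begin{equation}
    F_{a,b}(t)=\omega(b\,\alpha_t(a)),\qquad F_{a,b}(t+i\beta)=\omega(\alpha_t(a)\,b)\qquad(t\in\RR).
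\end{equation}
\end{definition}

Every such state satisfies $\omega\circ\alpha_t=\omega$~\cite[Prop.~5.3.3]{BR}. We consider the algebras of time-invariant and of fully invariant joint observables,
\begin{equation}
    \NN_0=(\MM_S\otimes B(\HH_R))^{\Ad(U_t\otimes u_t)}\ \supset\ \NN=(\MM_S\otimes B(\HH_R))^{\Ad(U_S\otimes U_R)} .
\end{equation}

A \emph{trace} on $\NN$ is an additive, positively homogeneous map $\tau:\NN^+\to[0,\infty]$ with $\tau(x^*x)=\tau(xx^*)$ for all $x\in\NN$. It is \emph{finite} if $\tau(1)<\infty$, and \emph{semifinite} if every nonzero $x\in\NN^+$ dominates a nonzero $y\in\NN^+$ with $\tau(y)<\infty$. An algebra with a faithful normal (semi)finite trace is (semi)finite.

\subsection{Matrix elements of invariant operators}

For $\psi\in\HH_R$ define $V_\psi:\HH_S\to\HH_S\otimes\HH_R$ by $V_\psi\zeta=\zeta\otimes\psi$. The \emph{matrix elements} of $x\in\MM_S\otimes B(\HH_R)$ are the operators
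\begin{equation}
    x_{\phi,\psi}=V_\phi^*\,x\,V_\psi .
\end{equation}
They commute with $\MM_S'$ and hence lie in $\MM_S$. The map $(\phi,\psi)\mapsto x_{\phi,\psi}$ is bounded and sesquilinear, and $(x_{\phi,\psi})^*=(x^*)_{\psi,\phi}$. Since $(U_t\otimes u_t)V_\psi=V_{u_t\psi}U_t$, every $x\in\NN_0$ satisfies
\begin{equation}\label{eq:covariance}
    xV_{u_t\psi}=(U_t\otimes u_t)\,xV_\psi\,U_t^*,\qquad\text{and so}\qquad x_{u_t\phi,u_t\psi}=\alpha_t(x_{\phi,\psi}).
\end{equation}
The following lemma is the analogue of $|x_{jn}|^2=|(x^*)_{nj}|^2$ for scalar matrices.

\begin{lemma}[Exchange lemma]\label{lem:exchange}
Let $\omega$ be a $\beta$-KMS state on $\MM_S$. For all $x\in\NN_0$ and $\phi,\psi\in\DD$,
\begin{equation}
    \omega\bigl(|x_{\phi,w\psi}|^2\bigr)=\omega\bigl(|(x^*)_{\psi,w\phi}|^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Put $a=x_{w\phi,\psi}$ and $A(z)=x_{u_{\bar z}w\phi,\,u_z\psi}$. The function $A$ is entire in norm, $A(t)=\alpha_t(a)$ for real $t$ by~\eqref{eq:covariance}, and $A(i\beta/2)=x_{\phi,w\psi}$. Therefore
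\begin{equation}
    f(z)=\omega\bigl(A(-\bar z/2)^*A(z/2)\bigr)
\end{equation}
is entire, and by time invariance of $\omega$ it equals $\omega(a^*\alpha_t(a))=F_{a,a^*}(t)$ at real points $z=t$. By Schwarz reflection and the identity theorem, $f=F_{a,a^*}$ on the whole strip. At $z=i\beta$ this reads $\omega(|x_{\phi,w\psi}|^2)=\omega(aa^*)$, which is the claim because $a^*=(x^*)_{\psi,w\phi}$.
\end{proof}

\subsection{Type reduction}

\begin{theorem}\label{thm:main}
Let $\MM_S$ and $U_S$ be as above, let $\omega$ be a faithful $\beta$-KMS state on $\MM_S$, and let $(U_R,E,\HH_R)$ be a compactly stabilised QRF for $G=\RR\times H$. Then
\begin{equation}\label{eq:trace}
    \tau(x)=\sum_n\omega\bigl(x_{w\psi_n,w\psi_n}\bigr)
\end{equation}
defines a faithful normal semifinite trace on $\NN$, with
\begin{equation}\label{eq:mass}
    \tau(1)=\int_\RR e^{-\beta\xi}\,m_{U_R}(\xi)\diff\xi .
\end{equation}
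In particular, $\NN$ is semifinite, and it is finite if~\eqref{eq:condition} holds.
\end{theorem}

\begin{proof}
We define $\tau$ by~\eqref{eq:trace} on all of $\NN_0^+$. It is a sum of positive normal functionals, so it is additive, positively homogeneous and normal. Equation~\eqref{eq:mass} follows from~\eqref{eq:pieces} and~\eqref{eq:norm}.

\emph{Trace property.} Let $x\in\NN_0$. Since $V_\phi V_\phi^*=1\otimes|\phi\rangle\langle\phi|$, we can insert the resolution of the identity~\eqref{eq:parseval} between $x^*$ and $x$. By normality of $\omega$,
\begin{equation}\label{eq:rows}
    \tau(x^*x)=\sum_{n,j,l}\omega\bigl(|x_{u_{2\pi l}\psi_j,\,w\psi_n}|^2\bigr).
\end{equation}
Apply Lemma~\ref{lem:exchange} to each term, and then translate by the time $-2\pi l$ using~\eqref{eq:covariance} and the invariance of $\omega$:
\begin{equation}
    \omega\bigl(|x_{u_{2\pi l}\psi_j,\,w\psi_n}|^2\bigr)
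    =\omega\bigl(|(x^*)_{\psi_n,\,u_{2\pi l}w\psi_j}|^2\bigr)
    =\omega\bigl(|(x^*)_{u_{-2\pi l}\psi_n,\,w\psi_j}|^2\bigr).
\end{equation}
All terms are nonnegative, so we may relabel $(n,j,l)$ as $(j,n,-l)$. The sum~\eqref{eq:rows} becomes the same sum for $x^*$, and hence $\tau(x^*x)=\tau(xx^*)$.

\emph{Faithfulness.} Suppose $x\in\NN_0$ and $\tau(x^*x)=0$. As $\omega$ is faithful, $V_{w\psi_n}^*x^*xV_{w\psi_n}=0$, that is, $xV_{w\psi_n}=0$ for every $n$. By~\eqref{eq:covariance}, $xV_\eta=0$ for all vectors $\eta=wu_{2\pi l}\psi_n$. These span a dense subspace of $\HH_R$, by~\eqref{eq:parseval} and the invertibility of $w$ on each summand. Thus $x=0$.

\emph{Semifiniteness on $\NN$.} Average the projections $p_j$ over $H$, setting
\begin{equation}
    b_j=1\otimes\int_H v_s\,p_j\,v_s^*\diff s
\end{equation}
as a weak integral. The integral commutes with $U_R(G)$, so $b_j\in\NN^+$, and $\sum_jb_j=1$ by monotone convergence. Both $1\otimes p_j$ and the unitaries $1\otimes v_s$ belong to $\NN_0$, where $\tau$ is a trace. Exchanging the integral with the sum in~\eqref{eq:trace} therefore gives
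\begin{equation}
    \tau(b_j)=\int_H\tau(1\otimes v_s\,p_j\,v_s^*)\diff s=\tau(1\otimes p_j)=\Vert w\psi_j\Vert^2<\infty .
\end{equation}
Now let $x\in\NN^+$ be nonzero. The operators $y_j=x^{1/2}b_jx^{1/2}\in\NN^+$ sum to $x$, so they are dominated by $x$ and at least one is nonzero. Each satisfies $\tau(y_j)=\tau(b_j^{1/2}xb_j^{1/2})\leq\Vert x\Vert\,\tau(b_j)<\infty$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} contains~\cite[Thm.~5.5]{FJLRW}, which further assumes that $\HH_S$ is separable, that $U_S$ is strongly continuous on all of $G$ and that $\omega$ is $G$-invariant. These assumptions are unnecessary here because only operators of the frame are averaged over $H$.
\end{remark}

All nonzero semifinite normal traces on a semifinite factor are proportional~\cite[Cor.~V.2.32]{TakesakiI}, so~\eqref{eq:mass} also gives a converse.

\begin{corollary}
In the setting of Theorem~\ref{thm:main}, suppose that $\NN$ is a factor. Then $\NN$ is finite if and only if~\eqref{eq:condition} holds.
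\end{corollary}

The factor assumption cannot simply be dropped. If $\MM_S=\CC$, $H$ is trivial and $U_R$ is the regular representation of $\RR$, then $\NN\cong L^\infty(\RR)$ is finite although $m_{U_R}=1$ violates~\eqref{eq:condition}. It is shown in~\cite{FJLRW}, from Takesaki's structure theory, that $\NN$ is a type $\mathrm{II}$ factor when $\MM_S$ is a type $\mathrm{III}_1$ factor and $H$ is trivial. That is a separate statement, which we neither use nor reprove.

\section{Examples in the de Sitter static patch}\label{sec:dS}

Let $\MM_S$ be the algebra of a quantum field in the four-dimensional static patch, with $G=\RR\times\mathrm{SO}(3)$ and a faithful state $\omega$ that is $\beta$-KMS for the static flow. We evaluate~\eqref{eq:trace} for two frames considered in~\cite[Sec.~6]{FJLRW}.

\paragraph{Example 1 (a clock of positive energy)}
Let $h$ be multiplication by $\xi$ on $\HH_R=L^2([0,\infty))$, with rotations acting trivially. We may take $S_n=[n,n+1)$ for $n\geq0$, and $\tau(1)=1/\beta$. For $x\in\NN_0$, the bounded form $(\phi,\psi)\mapsto\omega(x_{\phi,\psi})$ is invariant under $u_t$ by~\eqref{eq:covariance}. The operator representing it thus commutes with the spectral projections $p_n$, and there are no cross terms between different summands. Consequently,
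\begin{equation}
    \beta\,\tau(x)=\omega(x_{\eta,\eta}),\qquad \eta(\xi)=\sqrt{\beta}\,e^{-\beta\xi/2},
\end{equation}
which is the tracial state of~\cite{CLPW}.

\paragraph{Example 2 (a clock with a rotor)}
Let $\HH_R=L^2([0,\infty))\otimes L^2(\mathrm{SO}(3))$, with rotations acting by left translation, and let $h=\xi+E_\ell$ on the spin-$\ell$ isotypic subspace. Then $m_{U_R}=\sum_\ell(2\ell+1)^2\chi_{[E_\ell,\infty)}$, and
\begin{equation}
    \tau(1)=\frac{1}{\beta}\sum_{\ell=0}^\infty(2\ell+1)^2e^{-\beta E_\ell}.
\end{equation}
The invariant algebra is always semifinite, and it is finite whenever the partition function of the rotor converges.

\section{Conclusion}

In the proof above each hypothesis has a single role. The covariant POVM makes the energy spectrum absolutely continuous, which provides the expansion~\eqref{eq:parseval}. The KMS condition exchanges rows and columns. Compactness of $H$ turns the projections $p_j$ into fully invariant operators of finite trace. Finally, condition~\eqref{eq:condition} is the statement that $\tau(1)<\infty$. The crossed product description remains valuable for parameterising the invariant observables, but it is not needed to prove that they admit a trace.

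\appendix
\section{The energy spectrum of the frame}\label{appx:spectrum}

We use the spectral theorem in its multiplicity form~\cite[Ch.~7]{BS}: a self-adjoint operator on a separable Hilbert space whose spectral measure vanishes on Lebesgue null sets is unitarily equivalent to multiplication by $\xi$ on a space of the form~\eqref{eq:layers}, with multiplicity function unique almost everywhere. It remains to check the hypothesis for $h$. This is well known, and the argument below is the one familiar from Kato's theory of smooth operators~\cite{Kato}.

\begin{proof}[Proof of Proposition~\ref{prop:spectrum}]
As $\RR$ has no nontrivial compact subgroup, $H'\subset\{0\}\times H$, and $(t,s)H'\mapsto t$ is a well-defined continuous map $G/H'\to\RR$. Pushing $E$ forward along it gives a normalised POVM $T$ on $\RR$ with $u_tT(X)u_t^*=T(X+t)$.

Let $P$ be the spectral measure of $h$, let $Z$ be a Borel set of Lebesgue measure zero, and suppose $\psi=P(Z)\psi$. For a bounded interval $I$, put $\nu=\langle\psi,T(\cdot)\psi\rangle$ and $\mu=\langle\psi,T(I)P(\cdot)\psi\rangle$. By the Cauchy--Schwarz inequality,
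\begin{equation}
    \left|\int_\RR e^{it\xi}\diff\mu(\xi)\right|^2=|\langle\psi,T(I)u_t\psi\rangle|^2\leq\nu(I)\,\nu(I-t),
\end{equation}
while $\int_\RR\nu(I-t)\diff t=|I|\,\Vert\psi\Vert^2$ by Tonelli's theorem. The finite complex measure $\mu$ thus has a square-integrable Fourier transform, so it is absolutely continuous by Plancherel's theorem. Hence $\nu(I)=\mu(Z)=0$. Letting $I$ increase to $\RR$ gives $\psi=0$, and so $P(Z)=0$.
\end{proof}

\end{document}
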